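\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{The exponent of an $\mathbb L$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We identify the smallest power of the affine line which annihilates a difference $[X]-[Y]$ with a codimension in a cut-and-paste problem, and we describe $(\LL)/(\LL^2)$ in terms of birational automorphisms. We prove that an $\LL$-torsion class built from zero-dimensional varieties is always killed by $\LL$. For the Calabi--Yau pairs of Grassmannian and spinor roofs we show, in every rank, that the exponent given by the roof is not minimal.
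\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $k$ be a field of characteristic zero, let $K=K_0(\mathrm{Var}_k)$ be the Grothendieck ring of varieties and let $\LL=[\Aff^1]$. Two varieties $X$ and $Y$ are $\LL$-\emph{equivalent} if $([X]-[Y])\LL^e=0$ for some $e\ge0$. We call the least such $e$ their \emph{exponent}. The first nontrivial example was the Pfaffian--Grassmannian pair \cite{Borisov, Martin}. It was followed by the $G_2$ pair \cite{IMOU}, by K3 surfaces of degree $12$ \cite{HL}, and by intersections of two translates of $G(2,5)$ \cite{BCP}.

Each of these constructions gives an upper bound for the exponent. The bound is $4$ in \cite{BCP}, and Kapustka and Rampazzo \cite{KR} found that it becomes $2$ on a boundary divisor of the same family. Following Kuznetsov and Shinder \cite{KS}, they asked what the exponent means geometrically. Our first result is one answer.

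\begin{thm}\label{thmA}
Let $X$ and $Y$ be smooth projective varieties of dimension $d$ and let $e\geq 0$. The following are equivalent.
\begin{enumerate}
\item $([X]-[Y])\LL^e=0$.
\item For some $b\ge0$ there is a variety $W$ of dimension at most $d+b+e$ such that $(X\times\Aff^b)\sqcup W$ and $(Y\times\Aff^b)\sqcup W$ are piecewise isomorphic.
\end{enumerate}
\end{thm}

\noindent Thus the number $b$ of affine factors plays no role. The exponent is the least codimension in which cylinders over $X$ and $Y$ can be exchanged by cutting and pasting. In codimension one, such exchanges come from birational automorphisms. To a birational automorphism $f$, Lin and Shinder \cite{LS} attach its \emph{motivic invariant} $c(f)$: the divisors contracted by $f^{-1}$, minus those contracted by $f$. We view $c(f)$ in the free abelian group $\ZZ[\SB]$ on stable birational classes. Larsen and Lunts \cite{LL} proved that $K/(\LL)\cong\ZZ[\SB]$, and we obtain the next graded piece.

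\begin{thm}\label{thmB}
The group $(\LL)/(\LL^2)$ is isomorphic to the quotient of $\ZZ[\SB]$ by the subgroup generated by the motivic invariants of all birational automorphisms of $k$-varieties.
\end{thm}

\noindent Both theorems are short consequences of the involution on the graded Grothendieck ring constructed by Burke \cite{Burke}. The link between the annihilator of $\LL$ and the failure of piecewise isomorphism goes back to Borisov \cite{Borisov} and Zakharevich \cite{Zak}.

It is natural to ask next whether the exponent can exceed one. We prove that it cannot on the following subring.

\begin{thm}\label{thmC}
Let $x$ belong to the subring of $K$ generated by $\LL$ and by the classes of zero-dimensional varieties. If $x$ is killed by a power of $\LL$, then $\LL x=0$.
\end{thm}

\noindent This subring does contain nonzero $\LL$-torsion, for example when $k=\mathbb Q$. The idea of deriving relations in $K$ from isomorphisms of quasi-split tori is due to Ganz; we follow the account of Becerra and Lupercio \cite[\S2]{BL}. We add the observation that all $\LL$-torsion in this subring is controlled by such isomorphisms.

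Finally, we turn to Calabi--Yau pairs given by a diagram
\begin{equation}\label{roof}
\begin{tikzcd}
 & & F\times B\arrow{ld}[swap]{p}\arrow{rd}{q} & & \\
X\arrow[hookrightarrow]{r} & G\times B & & G'\times B\arrow[hookleftarrow]{r} & Y .
\end{tikzcd}
\end{equation}
Here:
\begin{itemize}
\item $F$ is one of two roofs of rank $r$ from Kanemitsu's list \cite{Kan}, so $p$ and $q$ are $\PP^{r-1}$-bundles.
\item In the \emph{Grassmannian} case, $r\ge3$ and $V$ is a vector space of dimension $2r-1$. We take $G=G(r-1,V)$, $G'=G(r,V)$ and $F=F(r-1,r;V)$.
\item In the \emph{spinor} case, $r\ge4$ and $V$ is a split quadratic space of dimension $2r$. The varieties $G$ and $G'$ are the two families of maximal isotropic subspaces, and $F=OG(r-1,V)$.
\item $B$ is a variety with a line bundle $A$, and $s$ is any section of $\mathcal O(1,1)\boxtimes A$.
\item $X=Z(p_*s)$ and $Y=Z(q_*s)$.
\end{itemize}
If $B$ is a point and $s$ is general, $X$ and $Y$ are Calabi--Yau, of dimension $r(r-2)$ in the first case and $r(r-3)/2$ in the second. The argument of \cite{IMOU, KR} bounds their exponent by $r-1$.

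\begin{thm}\label{thmD}
In diagram \eqref{roof}, the exponent of $X$ and $Y$ is at most $r-2$ in the Grassmannian case and at most $r-3$ in the spinor case.
\end{thm}

\noindent For the spinor roof with $r=4$ this agrees with the result of Hassett and Lai \cite{HL}. For the Grassmannian roof with $r=3$ it determines the exponent of the threefolds of \cite{KR}, and of the pairs of dimension $d\geq7$ recently constructed by Rampazzo and Zhang \cite{RZ}.

These results fall short of a full solution of the problem. We do not decide whether some $\LL$-equivalence has exponent greater than one, and we do not know whether Theorem \ref{thmD} is sharp for large $r$.

In Section \ref{sec:codim} we prove Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec:zero} contains the proof of Theorem \ref{thmC}, and Section \ref{sec:roof} that of Theorem \ref{thmD}. Varieties are reduced, separated and of finite type, and may be reducible.

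\section{The exponent as a codimension}\label{sec:codim}

\noindent Let $R_n$ be the abelian group generated by the classes $[Z]_n$ of varieties of dimension at most $n$, modulo the scissor relations among them. Then $R=\bigoplus_n R_n$ is a graded ring \cite{NO}. Put $\tau=[\operatorname{Spec}k]_1$, and write $\LL$ also for $[\Aff^1]_1$. Let $\pi\colon R\to K$ forget the degree. We use four facts.

\begin{enumerate}
\item[(a)] The group $R_n$ is the group completion of the monoid of piecewise isomorphism classes of varieties of dimension at most $n$. Hence $[Z]_n=[Z']_n$ if and only if $Z\sqcup W$ and $Z'\sqcup W$ are piecewise isomorphic for some $W$ with $\dim W\le n$.
\item[(b)] The group $K$ is the direct limit of the $R_n$ under multiplication by $\tau$. Hence $x\in R_n$ satisfies $\pi(x)=0$ if and only if $\tau^bx=0$ for some $b$.
\item[(c)] (Burke \cite{Burke}.) There is an involution $\DD$ of the graded ring $R$ which exchanges $\tau$ and $\LL$, and which fixes $[Z]_{\dim Z}$ for every connected smooth projective $Z$.
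\item[(d)] (Lin--Shinder \cite[\S2]{LS}.) Let $f$ be a birational automorphism of an irreducible $n$-fold $Z$, inducing an isomorphism $U\to U'$ of dense open subsets. Put
\[
\widetilde c(f)=[Z\setminus U']_{n-1}-[Z\setminus U]_{n-1}.
\]
These elements generate the kernel of $\tau\colon R_{n-1}\to R_n$.
\end{enumerate}

\begin{lemm}\label{swap}
Let $x\in R_n$. Then $\LL^e\pi(x)=0$ if and only if $\tau^e\LL^b\,\DD(x)=0$ for some $b\ge0$.
\end{lemm}
\begin{proof}
By (b), the first condition says that $\LL^e\tau^bx=0$ for some $b$. Now apply $\DD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The element $x=[X]_d-[Y]_d$ is fixed by $\DD$, and
\[
\tau^e\LL^bx=[X\times\Aff^b]_{d+b+e}-[Y\times\Aff^b]_{d+b+e}.
\]
The claim follows from Lemma \ref{swap} and (a).
\end{proof}

\noindent Let $\lambda\colon K\to\ZZ[\SB]$ be the Larsen--Lunts homomorphism. It sends a connected smooth projective variety to its stable birational class, and its kernel is $(\LL)$. Let $\beta\colon R\to\ZZ[\SB]$ be the additive map sending $[Z]_n$ to the sum of the classes of the $n$-dimensional irreducible components of $Z$. Then $\beta(\LL x)=\beta(x)$ and $\beta(\widetilde c(f))=c(f)$. Moreover
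\begin{equation}\label{betaD}
\beta\circ\DD=\lambda\circ\pi .
\end{equation}
Indeed, by resolution of singularities $R$ is spanned by the elements $\tau^a[Z]_{\dim Z}$ with $Z$ connected, smooth and projective. Both sides of \eqref{betaD} send such an element to the class of $Z$.

\begin{prop}\label{graded}
For every $e\ge0$, multiplication by $\LL^e$ induces an isomorphism
\[
\ZZ[\SB]\big/\beta(\ker\tau^e)\ \cong\ (\LL^e)/(\LL^{e+1}),
\]
and $\beta(\ker\tau^e)=\lambda(\Ann(\LL^e))$.
\end{prop}
\begin{proof}
We have $\LL^ex=\LL^{e+1}y$ if and only if $x-\LL y\in\Ann(\LL^e)$. So the kernel of the surjection $K/(\LL)\to(\LL^e)/(\LL^{e+1})$ is $\lambda(\Ann(\LL^e))$.

Suppose that $x\in R_n$ and $\LL^e\pi(x)=0$. By Lemma \ref{swap}, $\LL^b\DD(x)\in\ker\tau^e$ for some $b$. By \eqref{betaD}, $\lambda\pi(x)=\beta(\LL^b\DD(x))$. Conversely, if $\tau^ey=0$ then $\LL^e\,\pi\DD(y)=0$, and $\lambda\pi\DD(y)=\beta(y)$. This proves the equality of the two subgroups.
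\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $e=1$ in Proposition \ref{graded} and use (d).
\end{proof}

\begin{cor}\label{corbir}
If $X$ and $Y$ are smooth, projective and connected, and $([X]-[Y])\LL=0$, then the difference of their stable birational classes is a sum of motivic invariants of birational automorphisms. \qed
\end{cor}

\section{Cancellation for zero-dimensional classes}\label{sec:zero}

\noindent In this section and the next we lower an exponent by finding a second annihilator, and then use the following observation.

\begin{lemm}\label{unit}
Let $x\in K$ be killed by a power of $\LL$ and by $\LL^mu(\LL)$, where $u\in\ZZ[t]$ and $u(0)=1$. Then $\LL^mx=0$.
\end{lemm}
\begin{proof}
Write $u=1-tv$ and $y=\LL^mx$. Then $y=\LL v(\LL)y$, hence $y=\LL^Nv(\LL)^Ny$ for all $N$. The right hand side vanishes for large $N$.
\end{proof}

\noindent Let $\Gamma$ be a finite group with Burnside ring $\Omega(\Gamma)$. Let $\Lambda(\Gamma)$ be the Grothendieck group of $\ZZ\Gamma$-lattices with respect to direct sums. We denote by $\mathcal G(\Gamma)$ the kernel of the map $\Omega(\Gamma)\to\Lambda(\Gamma)$ given by $[S]\mapsto[\ZZ[S]]$.

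\begin{lemm}\label{oliver}
Every element of $\mathcal G(\Gamma)$ can be written as $[S]-[T]$ with $\ZZ[S]\cong\ZZ[T]$.
\end{lemm}
\begin{proof}
Suppose that $\ZZ[S]\oplus M\cong\ZZ[T]\oplus M$ for a lattice $M$. By the Krull--Schmidt theorem over each $\ZZ_\ell$, the lattices $\ZZ[S]$ and $\ZZ[T]$ lie in the same genus. By a corollary of Roiter's lemma \cite[\S31A]{CR}, there is a lattice $Q$ in the genus of $\ZZ\Gamma$ with
\[
\ZZ[T]\oplus\ZZ\Gamma\cong\ZZ[S]\oplus Q .
\]
Hence $Q\oplus N\cong\ZZ\Gamma\oplus N$ for $N=\ZZ[S]\oplus M$. The existence of such a lattice $N$ characterizes the locally free classes in the kernel group $D(\ZZ\Gamma)$ \cite[\S49]{CR}.

Oliver's theorem \cite{Oliver} states that if $[Q]\in D(\ZZ\Gamma)$, then $Q\oplus\ZZ[P]\cong\ZZ\Gamma\oplus\ZZ[P]$ for some finite $\Gamma$-set $P$. It remains to replace $S$ and $T$ by their disjoint unions with $\Gamma\sqcup P$.
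\end{proof}

\noindent Let $\Lambda_k$ be the Grothendieck group, with respect to direct sums, of lattices with a continuous action of $\operatorname{Gal}(\bar k/k)$. If $\Gamma$ is a finite quotient of the Galois group, then $\Lambda(\Gamma)\to\Lambda_k$ is injective. A left inverse is given by taking invariants under the kernel of the quotient map. We identify finite Galois sets with zero-dimensional varieties.

\begin{lemm}\label{measure}
There is an additive map $\nu\colon K\to\Lambda_k[t]$ such that $\nu(\LL x)=t\nu(x)$ for all $x$, and $\nu([S])=[\ZZ[S]]$ for every zero-dimensional variety $S$.
\end{lemm}
\begin{proof}
For $Z$ smooth and projective, let $N^i(Z)$ be the group of codimension $i$ cycles on $Z_{\bar k}$ modulo numerical equivalence. It is a lattice with a continuous Galois action. Put $\nu([Z])=\sum_i[N^i(Z)]t^i$.

The blow-up and projective bundle decompositions are given by integral correspondences defined over $k$. They therefore give direct sum decompositions of these lattices. By Bittner's presentation \cite{Bittner}, $\nu$ extends to $K$. The decomposition for $Z\times\PP^1$ gives $\nu(\LL x)=t\nu(x)$.
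\end{proof}

\noindent Given a $\Gamma$-torsor of varieties $U\to U/\Gamma$, let $\rho_U\colon\Omega(\Gamma)[t]\to K$ be the additive map with $\rho_U([\Gamma/H]t^j)=[U/H]\LL^j$. The \emph{mark} of a $\Gamma$-set at a subgroup $H$ is the number of its $H$-fixed points. The marks embed $\Omega(\Gamma)$ as a subring of a product of copies of $\ZZ$.

We recall the computation of the classes of quasi-split tori, due to R\"okaeus and Ganz, in the form of \cite[Lemma 2.2]{BL}. For each finite $\Gamma$-set $S$ there is an element $Q_S\in\Omega(\Gamma)[t]$ such that
\begin{equation}\label{tori}
\rho_U(Q_S)=[U\times^\Gamma\mathbb G_m^S]\quad\text{for all }U,\qquad
\operatorname{mark}_H(Q_S)=\prod_{O\in H\backslash S}(t^{|O|}-1).
\end{equation}

\begin{prop}\label{gassmann}
For every finite group $\Gamma$ there is a polynomial $u_\Gamma\in\ZZ[t]$ with $u_\Gamma(0)=1$ such that
\[
\LL\,u_\Gamma(\LL)\,\rho_U(g)=0
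\]
for every $g\in\mathcal G(\Gamma)$ and every $\Gamma$-torsor $U$, over any field of characteristic zero.
\end{prop}
\begin{proof}
Let $g\in \mathcal G(\Gamma)$ and write $g=[S]-[T]$ as in Lemma \ref{oliver}. The tori $\mathbb G_m^S$ and $\mathbb G_m^T$ are then equivariantly isomorphic. By the formula for the marks, $Q_S$ restricts to the corresponding element for each subgroup $H$. Applying \eqref{tori} to the $H$-torsor $U\to U/H$ gives $\rho_U([\Gamma/H](Q_T-Q_S))=0$. Hence
\begin{equation}\label{ideal}
\rho_U\big(a\,(Q_T-Q_S)\big)=0\qquad\text{for all }a\in\Omega(\Gamma).
\end{equation}

Put $\epsilon=Q_S(0)$. Its mark at $H$ is $(-1)^{|H\backslash S|}$. Since $|H\backslash S|$ is the rank of $\ZZ[S]^H$, we also have $\epsilon=Q_T(0)$. Comparing marks, we find $\epsilon Q_S\equiv1-[S]t$ and $\epsilon Q_T\equiv 1-[T]t$ modulo $t^2$. Therefore
\[
\epsilon\,(Q_T-Q_S)=t\,\big(g-t\,w_g\big)
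\]
for some $w_g\in\Omega(\Gamma)[t]$.

We claim that the coefficients of $w_g$ lie in $\mathcal G(\Gamma)$. Choose a Galois extension of fields of characteristic zero with group $\Gamma$, and let $U$ be the corresponding torsor. Applying $\nu$ to \eqref{ideal} with $a=\epsilon$ shows that every coefficient of $g-tw_g$ vanishes in $\Lambda(\Gamma)$. This proves the claim.

Let now $g_1,\dots,g_m$ be a basis of the free abelian group $\mathcal G(\Gamma)$, and write $w_{g_i}=\sum_ja_{ij}(t)g_j$ with $a_{ij}\in\ZZ[t]$. For any $U$, the elements $y_i=\LL\rho_U(g_i)$ satisfy
\[
y_i=\LL\sum_ja_{ij}(\LL)\,y_j
\]
by \eqref{ideal}. They are therefore killed by $u_\Gamma(\LL)$, where $u_\Gamma(t)=\det\big(\delta_{ij}-t\,a_{ij}(t)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
There is a finite Galois extension $k'/k$, with group $\Gamma$, such that $x=\rho_U(\sum_jg_jt^j)$ for $U=\operatorname{Spec}k'$ and suitable $g_j\in\Omega(\Gamma)$. If $\LL^Nx=0$, then $t^N\nu(x)=0$. Hence $\nu(x)=0$, and all the $g_j$ lie in $\mathcal G(\Gamma)$. By Proposition \ref{gassmann}, $\LL u_\Gamma(\LL)x=0$, and Lemma \ref{unit} applies.
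\end{proof}

\noindent The same argument determines the zero-dimensional part of all the subgroups $\beta(\ker\tau^e)$ in Proposition \ref{graded}.

\begin{cor}\label{leading}
Let $S$ and $T$ be zero-dimensional varieties and put $z=[S]-[T]$. The following are equivalent.
\begin{enumerate}
\item $z$ is congruent modulo $\LL$ to a class killed by some power of $\LL$.
\item $z$ is congruent modulo $\LL$ to a class killed by $\LL$.
\item $[\ZZ[S]]=[\ZZ[T]]$ in $\Lambda_k$.
\item $\lambda(z)$ is the motivic invariant of a Cremona transformation over $k$.
\end{enumerate}
\end{cor}
\begin{proof}
If (1) holds, then the constant term of $\nu(z)$ vanishes, which is (3).

Assume (3). By Lemma \ref{oliver} we may add the same variety to $S$ and $T$ so that $\ZZ[S]\cong\ZZ[T]$. The Weil restrictions of $\Aff^1$ along $S$ and $T$ are affine spaces, and they contain isomorphic open tori. The complement of the first torus has one irreducible component for each closed point of $S$. This component is stably birational to that point. The same holds for $T$. The isomorphism of the tori, taken in the appropriate direction, is a Cremona transformation with motivic invariant $\lambda(z)$. This gives (4).

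Finally, (4) implies (2) by Proposition \ref{graded}, and (2) clearly implies (1).
\end{proof}

\begin{rem}
Ganz exhibits a nonzero element $g\in\mathcal G(\Gamma)$ for $\Gamma=(\ZZ/2)^2\times(\ZZ/3)^2$, see \cite[\S2]{BL}. If $\Gamma$ is a Galois group over $k$, as it is for $k=\mathbb Q$, then $u_\Gamma(\LL)\rho_U(g)$ is killed by $\LL$. It is nonzero because $\lambda\rho_U(g)\ne0$. So Theorem \ref{thmC} is not vacuous.
\end{rem}

\section{The exponent of a roof}\label{sec:roof}

\noindent We keep the notation of diagram \eqref{roof}. The fibers of the zero locus of $s$ over $G\times B$ are $\PP^{r-1}$ over $X$ and $\PP^{r-2}$ elsewhere, and the same holds over $G'\times B$. Since $G\cong G'$, computing its class in two ways gives the known relation
\begin{equation}\label{basic}
([X]-[Y])\,\LL^{r-1}=0 .
\end{equation}
To improve it, we cover $F$ by smaller roofs for which the two zero loci have exactly the same class.

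Let $W$ be a vector space of dimension $m+1$ and let $F_m=F(1,m;W)\subset\PP(W)\times\PP(W^\vee)$. Its two projections are $\PP^{m-1}$-bundles.

\begin{lemm}\label{mukai}
Let $\mathcal F\to S$ be a family with a line bundle $\mathcal L$ and two projections $p'$, $q'$ over $S$. Assume that these data are Zariski locally on $S$ isomorphic to $F_m\times S$, with $\mathcal O(1,1)$ and the two natural projections. Then for every section $\sigma$ of $\mathcal L$,
\[
[Z(p'_*\sigma)]=[Z(q'_*\sigma)]\quad\text{in }K .
\]
\end{lemm}
\begin{proof}
After stratifying $S$, we may assume that $S$ is affine and that the family is trivial. The section then has the form $\sigma(w,\xi)=\xi(Cw)$ for a morphism $C\colon S\to\operatorname{End}(W)$. It vanishes on the fiber of $p'$ over $(y,[w])$ exactly when $w$ is an eigenvector of $C_y$. It vanishes on the fiber of $q'$ over $(y,[\xi])$ exactly when $\xi$ is an eigenvector of the transpose of $C_y$.

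Taking the eigenvalue defines morphisms from both zero loci to $S\times\Aff^1$. Consider the locally closed subset of pairs $(y,\mu)$ such that $C_y-\mu$ has corank $j$. Over it, each zero locus is the projectivization of a vector bundle of rank $j$. Summing over $j$ proves the claim.
\end{proof}

\noindent We will also use the identity
\begin{equation}\label{pascal}
[G(m,r)]=[G(m,r-1)]+\LL^{r-m}[G(m-1,r-1)].
\end{equation}
It compares the $(m-1)$-planes of $\PP^{r-1}$ on which a linear form vanishes, according to whether the form is zero or not.

\begin{proof}[Proof of Theorem \ref{thmD}]
\emph{The Grassmannian case.} Let $S=F(r-2,r+1;V)\times B$. For a flag $U_{r-2}\subset U_{r+1}$, the flags $U_{r-1}\subset U_r$ lying between its two members form a copy of $F_2$ inside $F$. These copies form a family $\mathcal F\to S$, which satisfies the hypothesis of Lemma \ref{mukai} for the pullback of $\mathcal O(1,1)\boxtimes A$. Let $\mathcal X$ and $\mathcal Y$ be the two zero loci attached to the pullback of $s$. Then $[\mathcal X]=[\mathcal Y]$.

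A point of $\mathcal X$ over $(U_{r-1},b)\in G\times B$ consists of two independent choices. The first is a hyperplane $U_{r-2}\subset U_{r-1}$. The second is a line $\PP(U_{r+1}/U_{r-1})$ in the fiber $\PP^{r-1}$ of $p$, on which $s$ vanishes. Over $X$ every line is allowed, and over its complement the line must lie in a hyperplane. On both strata these choices form Grassmann bundles of vector bundles, which are Zariski locally trivial. By \eqref{pascal},
\[
[\mathcal X]=[\PP^{r-2}]\Big([G\times B]\,[G(2,r-1)]+\LL^{r-2}[\PP^{r-2}]\,[X]\Big).
\]
A point of $\mathcal Y$ over $(U_r,b)$ consists of a point $U_{r+1}/U_r$ of $\PP(V/U_r)\cong\PP^{r-2}$, and of a line in the fiber of $q$ on which $s$ vanishes. So the same formula holds for $[\mathcal Y]$, with $G'$ and $Y$ in place of $G$ and $X$. Subtracting, we get
\[
\LL^{r-2}\,[\PP^{r-2}]^2\,([X]-[Y])=0 .
\]
Now \eqref{basic} and Lemma \ref{unit} give $\LL^{r-2}([X]-[Y])=0$.

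\medskip\noindent\emph{The spinor case.} Let $S=OG(r-3,V)\times B$. For an isotropic subspace $I$ of dimension $r-3$, the points of $F$ containing $I$ form $OG(2,I^\perp/I)$. Under the isomorphism $\operatorname{Spin}_6\cong \operatorname{SL}_4$ this variety is $F_3$. The maps to $G$ and $G'$ restrict to its two projections, and $\mathcal O(1,1)$ restricts to $\mathcal O(1,1)$. The resulting family over $S$ is Zariski locally trivial, because the quotient of a split group by a parabolic subgroup has local sections. By Lemma \ref{mukai}, the two zero loci again satisfy $[\mathcal X]=[\mathcal Y]$.

The fiber of $p$ over a maximal isotropic subspace $U$ is the space $\PP^{r-1}$ of hyperplanes of $U$. Choosing $I\subset U$ amounts to choosing a plane in this fiber, and the choice gives a point of $\mathcal X$ exactly when $s$ vanishes on that plane. By \eqref{pascal},
\[
[\mathcal X]=[G\times B]\,[G(3,r-1)]+\LL^{r-3}[G(2,r-1)]\,[X],
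\]
and likewise for $\mathcal Y$. Hence $\LL^{r-3}[G(2,r-1)]([X]-[Y])=0$. The class of a Grassmannian is a polynomial in $\LL$ with constant term $1$, so \eqref{basic} and Lemma \ref{unit} finish the proof.
\end{proof}

\begin{cor}
Let $k=\mathbb C$. A general dual pair of Calabi--Yau threefolds of \cite{KR} has exponent exactly one. So do the pairs of dimension $d\ge7$ constructed in \cite[Theorem E]{RZ} from trivial families of roofs $F(2,3;5)$. In each case the difference of the two stable birational classes is a sum of motivic invariants of birational automorphisms.
\end{cor}
\begin{proof}
Theorem \ref{thmD} with $r=3$ bounds the exponent by one. In both cases the two varieties are not birational \cite{KR, RZ}. They have the same dimension and are not uniruled, so they are not stably birational. By \cite{LL} their classes differ, and the exponent is not zero. The last assertion is Corollary \ref{corbir}.
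\end{proof}

\end{document}
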